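\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\kde}{\mathrm{kde}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharper $\eps$-Samples for Gaussian and Triangle Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how small a subset of a point set in $\R^d$ can be while preserving its kernel density estimate to within $\eps$ everywhere. For Gaussian and Laplacian kernels we show that $O(\sqrt{d\log 2d}/\eps)$ points always suffice. Earlier bounds had either an extra factor growing with $1/\eps$ or a constant exponential in $d$. For the Gaussian kernel we obtain the optimal size $\Theta(\sqrt d/\eps)$ whenever $d^{-O(1)}\le\eps\le d^{-1/2}$, with no assumption on the data.

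For triangle and Epanechnikov kernels we determine the optimal size in every fixed dimension $d\geq 2$ except $d=3$. It is $\Theta(1/\eps)$ in the plane and $\Theta((1/\eps)^{2d/(d+3)})$ for $d\ge4$. For $d=3$ it is within a factor $\log^{2/3}(1/\eps)$ of $1/\eps$. All upper bounds come from new bounds on kernel discrepancy.
\end{abstract}

\section{Introduction}

Let $P\subset\R^d$ have $n$ points and let $K:\R^d\times\R^d\to[-1,1]$ be a kernel. The \emph{kernel density estimate} of $P$ is
\[
\kde_P(x)=\frac1n\sum_{p\in P}K(x,p).
\]
A subset $S\subset P$ is an \emph{$\eps$-sample} (or coreset) if $\sup_x|\kde_P(x)-\kde_S(x)|\le\eps$. Four kernels serve as our examples. With $r=\|x-p\|$, they are
\begin{itemize}
\item the Gaussian $\mathcal G$, with $K=e^{-r^2}$, and the Laplacian $\mathcal L$, with $K=e^{-r}$;
\item the triangle $\mathcal T$, with $K=(1-r)_+$, and the Epanechnikov $\mathcal E$, with $K=(1-r^2)_+$.
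\end{itemize}

\paragraph{Colorings and discrepancy.}
The \emph{discrepancy} of a coloring $\chi:P\to\{-1,+1\}$ is
\[
d_\chi(P,K)=\sup_{x\in\R^d}\Big|\sum_{p\in P}\chi(p)K(x,p)\Big|.
\]
Call $\chi$ \emph{balanced} if $|\sum_p\chi(p)|\le1$. Repeatedly discarding one class of a balanced coloring turns discrepancy bounds into $\eps$-samples. Phillips~\cite{Phi13} colored the edges of a min-cost matching at random and obtained, for $\mathcal T$ and $\mathcal G$ in fixed dimension, discrepancy $O(n^{1/2-1/d}\sqrt{\log n})$. This gives $\eps$-samples of size $O((1/\eps)^{2d/(d+2)}\log^{d/(d+2)}(1/\eps))$. We improve both halves of that theorem, as well as the later bounds for $\mathcal G$.

\subsection{Our Results}

In the first two theorems all implied constants are absolute.

\begin{theorem}\label{thm:G}
Every set $P$ of $n$ points in $\R^d$ has a balanced coloring with
\[
d_\chi(P,\mathcal G)=O\left(\sqrt{d\,\log\Big(2+\min\Big\{d,\frac{\ln n}{\ln 2d}\Big\}\Big)}\right).
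\]
For every $n\ge d$, some $P$ forces discrepancy $\Omega(\sqrt d)$.
\end{theorem}

So the worst-case discrepancy is $\Theta(\sqrt d)$ for $d\le n\le d^{O(1)}$, and it is $O(\sqrt{d\log 2d})$ for all $n$. The second bound holds for a wide class. For $R\ge1$, call $K$ \emph{$R$-regular} if $K(x,p)=\ip{\phi(x)}{\phi(p)}$ for a map $\phi$ into the unit ball of a Hilbert space, and
\[
\|\phi(x)-\phi(p)\|^2\le2\|x-p\|,\qquad |K(x,p)|\le e^{1-\|x-p\|/R}.
\]
Both $\mathcal G$ and $\mathcal L$ are positive definite and $1$-regular.

\begin{theorem}\label{thm:reg}
If $K$ is $R$-regular, every set $P$ of $n$ points in $\R^d$ has a balanced coloring with
\[
d_\chi(P,K)=O\Big(\sqrt{d\log(2+R\min\{d,\ln n\})}\Big).
\]
For $R\ge\max\{d,160\}$, the resulting bound $O(\sqrt{d\log R})$ is optimal for this class.
\end{theorem}

The kernels $\mathcal T$ and $\mathcal E$ are not positive definite for $d\ge2$, and they behave differently.

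\begin{theorem}\label{thm:T}
Fix $d\ge2$ and $K\in\{\mathcal T,\mathcal E\}$. Every set $P$ of $n\ge2$ points in $\R^d$ has a balanced coloring with
\[
d_\chi(P,K)=\begin{cases}O(1)&d=2,\\ O(\log^{2/3}n)&d=3,\\ O(n^{1/2-3/(2d)})&d\ge4.\end{cases}
\]
The bound is optimal for every $d\ne3$.
\end{theorem}

\begin{theorem}\label{thm:samples}
For $0<\eps\le1/2$, every finite $P\subset\R^d$ has an $\eps$-sample of the following size.
\begin{enumerate}
\item For $\mathcal G$: $O\big(\frac1\eps\sqrt{d\log(2+\min\{d,\ln(1/\eps)/\ln2d\})}\big)$.
\item For $\mathcal L$: $O\big(\frac1\eps\sqrt{d\log 2d}\big)$.
\item For $\mathcal T$ and $\mathcal E$ with $d$ fixed: $O(1/\eps)$ if $d=2$, $O(\frac1\eps\log^{2/3}\frac1\eps)$ if $d=3$, and $O((1/\eps)^{2d/(d+3)})$ if $d\ge4$. This is optimal for $d\ne3$.
\end{enumerate}
\end{theorem}

Phillips and Tai~\cite{PT20} proved the lower bound $\Omega(\min\{\sqrt d/\eps,1/\eps^2\})$ for $\mathcal G$ and $\mathcal L$. Hence part 1 is optimal for $d^{-O(1)}\le\eps\le d^{-1/2}$. We do \emph{not} prove $O(\sqrt d/\eps)$ for all $\eps$; a factor of at most $\sqrt{\log 2d}$ remains.

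\paragraph{Proof overview.}
A union bound over queries pays for all queries near any point of $P$, and so depends on $n$. Section~\ref{sec:balance} replaces it by a condition on one data point at a time. The condition interpolates between Banaszczyk's theorem and the recently proved Koml\'os conjecture, and we derive it from the signing theorem of Guo, Fang and Lu~\cite{GFL26}. Chaining then gives Theorem~\ref{thm:reg}.

For Theorem~\ref{thm:G} we show that few queries can correlate with an $n$-dimensional subspace of the Gaussian feature space. Around their densest location such queries are subgaussian. At distance $r$ from that location their features therefore spread over $d^{\Omega(r^2)}$ dimensions, which forces $r^2=O(1+\ln n/\ln 2d)$ for most of them.

For Theorem~\ref{thm:T} we keep the short matching of~\cite{Phi13}, but choose the signs of its edges with care. An edge measures a gradient of the kernel, and these gradients are averages of binary ranges with small shatter function.

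\subsection{Motivation}

\paragraph{Dependence on the dimension.}
Phillips and Tai~\cite{PT20} applied Banaszczyk's theorem~\cite{Ban98} in feature space to obtain discrepancy $O(\sqrt{d\log n})$ for $\mathcal G$ and $\mathcal L$. Tai~\cite{Tai22} removed the dependence on $n$ for $\mathcal G$, at a cost exponential in $d$. Karnin and Liberty~\cite{KL19} used a tensor expansion to obtain $O(\sqrt d)$ when data and queries lie in a ball of constant radius. Bozzai and Rothvoss~\cite{BR23} brought in chaining. They proved $O(\sqrt{d\log(\rho+\log n)})$ for data of radius $\rho$, and $2^{O(d)}\sqrt{\log\log n}$ for $\mathcal L$ on arbitrary data. Whether $O(\sqrt d)$ holds for $\mathcal G$ is listed as open in~\cite{Coh26}. We use feature maps, tensor expansions and chaining as these papers do. The new ingredients are Lemmas~\ref{lem:local} and~\ref{lem:cover}.

\paragraph{Kernels with a kink.}
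The results above need positive definiteness, and for $\mathcal T$ and $\mathcal E$ we know of no earlier improvement on~\cite{Phi13}. The exponent in Theorem~\ref{thm:T} is familiar from hinge functions on the sphere, in work of Matou\v sek~\cite{Mat96} and Siegel~\cite{Sie23} on approximating zonoids. Our upper bound adapts their strategy of combining local cancellation with Matou\v sek's chaining for half-spaces~\cite{Mat95}. Our lower bound uses the Fourier method of Roth and Beck (see~\cite{Mat99}).

\section{Preliminaries}

A \emph{$\delta$-cover} of a set comes within distance $\delta$ of each of its points. A maximal $\delta$-separated subset is a $\delta$-cover. By volume, a $\delta$-separated subset of a ball of radius $r$ in $\R^d$ has at most $(1+2r/\delta)^d$ points. We use three known results.

\paragraph{Signing theorem \cite[Corollary 2.3]{GFL26}.}
Let $B\subset\R^N$ be bounded, open, convex and symmetric about $0$. Let $\rho$ be a $C^1$ probability density vanishing outside $B$. Suppose $\int|\partial_u\rho|\le\|u\|_*$ for all $u$, where $\|\cdot\|_*$ is a norm given by an inner product. If all $\|v_j\|_*\le1/3$, then $\sum_j\chi_jv_j\in B$ for some signs $\chi_j$. (The theorem is stated there for the standard norm; a linear change of variables gives this form. See also the elementary approach of~\cite{KL26}.)

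\paragraph{Partial coloring \cite{LM15}.}
Let $u_i\in\R^r$, $y\in[-1,1]^r$ and $\lambda_i\ge0$, with $\sum_ie^{-\lambda_i^2/16}\le r/16$. Then some $y'\in[-1,1]^r$ has at least $r/2$ coordinates equal to $\pm1$ and satisfies $|\ip{u_i}{y'-y}|\le\lambda_i\|u_i\|$ for all $i$. (Exact values $\pm1$ and countably many $u_i$ are obtained by compactness.)

\paragraph{Packing lemma \cite{Hau95}, \cite[Lemma 5.14]{Mat99}.}
Suppose a family of sets has $O(r^d)$ traces on any $r$ points, and let $\mu$ be a probability measure. A subfamily whose pairwise symmetric differences have measure at least $\eta$ has size $O(\eta^{-d})$. (The usual statement is for counting measure. For general $\mu$, apply it to a large random sample.)

\section{Balancing Vectors under Local Constraints}\label{sec:balance}

\begin{lemma}\label{lem:local}
Let $v_1,\dots,v_n$ and countably many $a_i$ lie in the unit ball of a Hilbert space. Let $t_i\ge1$ satisfy
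\[
\sum_i\ip{a_i}{v_j}^2e^{-t_i^2/2}\le1\qquad\text{for every }j.
\]
Then there are signs with $|\ip{a_i}{\sum_j\chi_jv_j}|\le18t_i$ for every $i$.
\end{lemma}

An orthonormal family $a_i$ with $t_i=1$ gives the Koml\'os bound. Any $m\ge2$ vectors $a_i$ with $t_i=\sqrt{2\ln m}$ give Banaszczyk's bound. The use of Fisher information and of a squared cosine below is due to Smirnov and Vershynin, as described in~\cite{GFL26}. Their density is a product, whereas our constraints may be arbitrarily correlated.

\begin{proof}
There are finitely many signings, so we may assume that the family $a_i$ is finite. We may also assume that the $a_i$ are nonzero and, after projecting the $v_j$, that they span the space $\R^N$. Put
\[
B=\{g:|\ip{a_i}g|<t_i+1\text{ for all }i\}.
\]
Let $\eta_i(s)=\cos^2(\frac\pi2(|s|-t_i)_+)$ for $|s|<t_i+1$, and $\eta_i(s)=0$ otherwise. This function is even, log-concave and $C^1$. Define the probability density
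\[
\rho(g)\propto e^{-\|g\|^2/2}\prod_i\eta_i(\ip{a_i}g).
\]
On $B$ write $\rho=e^{-U}$, and put $U_i=-\ln\eta_i$. Then $U_i''=0$ for $|s|<t_i$, and $U_i''\eta_i=\pi^2/2$ for $t_i<|s|<t_i+1$.

Integrate by parts along lines parallel to $u$. The boundary terms vanish because $\nabla\rho=0$ on $\partial B$. This gives
\begin{equation}\label{eq:fisher}
\|u\|_*^2:=\int(\partial_uU)^2\rho=\int(\partial_u^2U)\rho=\|u\|^2+\sum_i\ip{a_i}u^2\,\E_\rho\,U_i''(\ip{a_i}g).
\end{equation}

To bound the last expectation, let $g$ be a standard Gaussian, put $s=\ip{a_i}g$, and let
\[
m(s)=\E\Big[\prod_{k\ne i}\eta_k(\ip{a_k}g)\ \Big|\ s\Big].
\]
Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem), and $m$ is even. So $m$ is nonincreasing in $|s|$. Comparing $m(s)$ with $m(t_i)$ in both numerator and denominator,
\[
\E_\rho U_i''=\frac{\pi^2}2\cdot\frac{\E[m(s)\mathbf 1_{t_i<|s|<t_i+1}]}{\E[m(s)\eta_i(s)]}
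\le\frac{\pi^2}2\cdot\frac{\Pr[|s|>t_i]}{\Pr[|s|\le t_i]}\le8e^{-t_i^2/2}.
\]
The last step uses $\operatorname{Var}s\le1$ and $t_i\ge1$, so that $\Pr[|s|\le t_i]\ge0.68$.

Now \eqref{eq:fisher} shows that $\|\cdot\|_*$ is an inner-product norm with $\|v_j\|_*\le3$. By Cauchy--Schwarz, $\int|\partial_u\rho|\le\|u\|_*$. The signing theorem, applied to the vectors $v_j/9$, puts $\sum_j\chi_jv_j$ in $9B$. Finally $9(t_i+1)\le18t_i$.
\end{proof}

We use the lemma in the following chained form.

\begin{lemma}\label{lem:chain}
Let $\phi(p)$, for $p\in P$, and the finite sets $A_0,A_1,\dots$ lie in the unit ball of a Hilbert space. Let $H\ge1$, and suppose that
\begin{equation}\label{eq:col}
\sum_{a\in A_k}\ip a{\phi(p)}^2\le e^{(k+1)H}\qquad\text{for all }k\ge0,\ p\in P.
\end{equation}
Then some balanced coloring has $|\ip u{\sum_p\chi(p)\phi(p)}|=O(\sqrt H)$ for every finite sum $u=\sum_k2^{2-k}a_k$ with $a_k\in A_k$, and for every limit of such sums.
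\end{lemma}

\begin{proof}
Pair the points arbitrarily, leaving at most one over. The vectors $(\phi(p)-\phi(q))/2$ of the pairs also satisfy \eqref{eq:col}. Give the elements of $A_k$ the threshold $t_k=2\sqrt{(k+1)H}$. Since $\sum_ke^{-(k+1)H}<1$, Lemma~\ref{lem:local} applies. Color the two points of each pair oppositely according to its sign, and color the leftover point arbitrarily. Each $a\in A_k$ then has error at most $36t_k+1$, and $\sum_k2^{2-k}(36t_k+1)=O(\sqrt H)$.
\end{proof}

\section{Small Discrepancy for Kernel Range Spaces}

We now prove the upper bounds, assuming $n\ge2$. The lower bounds are in Appendix~\ref{sec:lb}.

\paragraph{Regular kernels.}
Here we check \eqref{eq:col} by summing the decay of the kernel around one point.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:reg}]
Let $Q$ be the set of points within distance $R(1+\ln n)$ of $P$. A query outside $Q$ has $|K(x,p)|\le1/n$ for all $p\in P$, so its error is at most $1$.

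Let $N_k$ be a maximal $4^{-k}$-separated subset of $Q$. For $k\ge1$ and $x\in N_k$, choose $x'\in N_{k-1}$ within distance $4^{1-k}$. Then $\|\phi(x)-\phi(x')\|\le2^{2-k}$. Set
\[
A_0=\{\phi(x)/4:x\in N_0\},\qquad A_k=\{2^{k-2}(\phi(x)-\phi(x')):x\in N_k\}.
\]
By telescoping and continuity, every $\phi(x)$ with $x\in Q$ is one of the vectors $u$ in Lemma~\ref{lem:chain}. It remains to find $H$.

The vector $a\in A_k$ belonging to $x$ satisfies $\ip a{\phi(p)}^2\le4^ke^4e^{-2\|x-p\|/R}$. The balls of radius $4^{-k}/2$ around the points of $N_k$ have disjoint interiors. With $V_d$ the volume of the unit ball, this gives
\[
\sum_{x\in N_k}e^{-2\|x-p\|/R}\le\frac e{V_d(4^{-k}/2)^d}\int_{\R^d}e^{-2\|y\|/R}\,dy=e\,d!\,(4^kR)^d.
\]
So \eqref{eq:col} holds with $H=O(d\log(2dR))$, whatever the value of $n$.

If $\ln n\le d$, we instead bound the left side of \eqref{eq:col} by $|A_k|\le n(1+2\cdot4^kR(1+\ln n))^d$. This gives $H=O(d\log(2+R\ln n))$.
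\end{proof}

\paragraph{Gaussian kernels.}
Rescale space so that $K(x,p)=e^{-\|x-p\|^2/2}$, and let $\phi$ be a feature map for $K$. Let $\Pi$ be the orthogonal projection onto the span of $\phi(P)$, and put $\psi=\Pi\phi$. Then $K(x,p)=\ip{\psi(x)}{\phi(p)}$ for $p\in P$. Let $Q$ be the set of points within distance $\sqrt{2\ln n}$ of $P$, and put $\kappa=\ln n/\ln2d$.

\begin{lemma}\label{lem:cover}
Suppose $\ln n\le\sqrt d$ and $0<\delta\le1$. Then $\psi(Q)$ has a $\delta$-cover contained in $\psi(Q)\cup\{0\}$ whose size is $\exp(O(d\log((2+\kappa)/\delta)))$.
\end{lemma}

\begin{proof}
Let $N$ be a maximal $\delta$-separated subset of $\{x\in Q:\|\psi(x)\|>\delta\}$. The map $\psi$ is $1$-Lipschitz, so $\psi(N)\cup\{0\}$ is a $\delta$-cover. We bound $|N|$, assuming $N\neq\emptyset$.

\emph{Choosing a center.} Put $s=\sqrt d$. Let $c\in\R^d$ maximize $Z(c)=\sum_{x\in N}e^{-s\|x-c\|^2}$, and write $Z$ for the maximum. Each of the $n$ balls that form $Q$ contains at most $e^{2s\ln n}Z\le e^{2d}Z$ points of $N$. Hence
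\begin{equation}\label{eq:NZ}
|N|\le e^{3d}Z.
\end{equation}
Draw $x\in N$ with probability $\nu(x)=e^{-s\|x-c\|^2}/Z$, and put $y=x-c$. The inequality $Z(c+w/2s)\le Z(c)$ says exactly that
\begin{equation}\label{eq:subg}
\E\,e^{\ip wy}\le e^{\|w\|^2/(4s)}\qquad\text{for all }w\in\R^d.
\end{equation}

\emph{Splitting by degree.} The number $\|\psi(x)\|$ depends only on values of $K$. We may therefore compute it with the feature map centered at $c$,
\[
\phi(x)=\Big(e^{-\|y\|^2/2}\,y^{\otimes j}/\sqrt{j!}\Big)_{j\ge0}.
\]
Set
\[
\theta=\sqrt{2s}=(4d)^{1/4},\qquad L=\Big\lceil\frac{\ln(16n/\delta^2)}{\ln\theta}\Big\rceil,\qquad r^2=2L+2\ln(4/\delta^2).
\]
Then $r^2=O(1+\kappa+\ln(1/\delta))$. Write $\phi=\phi_<+\phi_\ge$ for the parts of degree $j<L$ and $j\ge L$. If $\|y\|>r$, then
\[
\|\phi_<(x)\|^2=e^{-\|y\|^2}\sum_{j<L}\frac{\|y\|^{2j}}{j!}\le2^Le^{-\|y\|^2/2}\le\frac{\delta^2}4.
\]
Since $\|\Pi\phi(x)\|>\delta$ on $N$, every $x\in N$ with $\|y\|>r$ has $\|\Pi\phi_\ge(x)\|>\delta/2$.

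\emph{High degrees are spread out.} Fix $x$ and draw $x'=c+y'$ from $\nu$. We use $\sum_{j\ge L}|z|^j/j!\le\theta^{-L}e^{\theta|z|}$, and then \eqref{eq:subg} with $w=\pm\theta y$:
\[
\E_{x'}|\ip{\phi_\ge(x)}{\phi_\ge(x')}|\le e^{-\|y\|^2/2}\theta^{-L}\,\E_{x'}e^{\theta|\ip y{y'}|}\le2\theta^{-L}.
\]
The operator $\E[\phi_\ge(x)\otimes\phi_\ge(x)]$ has the same nonzero eigenvalues as the matrix with entries $\ip{\phi_\ge(x)}{\phi_\ge(x')}\nu(x')$. We have just bounded the absolute row sums of that matrix, so the operator has norm at most $2\theta^{-L}$. As $\Pi$ has rank at most $n$,
\[
\E\|\Pi\phi_\ge(x)\|^2\le2n\theta^{-L}\le\delta^2/8.
\]
Markov's inequality gives $\Pr[\|y\|>r]\le1/2$. So the points within distance $r$ of $c$ supply at least half of the sum $Z$, and $Z\le2(1+2r/\delta)^d$. Together with \eqref{eq:NZ}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:G}]
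If $\ln n>\sqrt d$, then $\log(2+\min\{d,\kappa\})=\Omega(\log2d)$, and Theorem~\ref{thm:reg} suffices. So assume $\ln n\le\sqrt d$. Queries outside $Q$ have error at most $1$.

Let $C_0=\{0\}$. For $k\ge1$, let $C_k\ni0$ be the $2^{-k}$-cover from Lemma~\ref{lem:cover}. Each $u\in C_k$ has some $u'\in C_{k-1}$ within distance $2^{1-k}$. Put $A_0=\{0\}$ and $A_k=\{2^{k-2}(u-u'):u\in C_k\}$. Then $|A_k|\le e^{(k+1)H}$ with $H=O(d\log(2+\kappa))$, which implies \eqref{eq:col}. Lemma~\ref{lem:chain} now applies to every $\psi(x)$ with $x\in Q$. Since $\kappa=O(\sqrt d)$ here, this is the stated bound.
\end{proof}

\paragraph{Triangle and Epanechnikov kernels.}
Now $d\ge2$ is fixed, constants may depend on it, and $K\in\{\mathcal T,\mathcal E\}$. The first lemma is the argument of~\cite{Mat95}, written for real vectors.

\begin{lemma}\label{lem:entropy}
Let $V\subset[-1,1]^m$ and let $A\ge1$ be a constant. Suppose that for all nonempty $I\subset[m]$ and $0<\delta\le1$, the restriction $V|_I$ has a $\delta\sqrt{|I|}$-cover of size at most $A\delta^{-2d}$. Then some $\chi\in\{\pm1\}^m$ has $\sup_{v\in V}|\ip v\chi|=O(m^{1/2-1/(2d)})$.
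\end{lemma}

\begin{proof}
Start from $y=0$. Let $I$ be the set of coordinates not yet equal to $\pm1$, and let $r=|I|$. If $r\le64A$, round them arbitrarily, at cost $O(1)$.

Otherwise let $W_0=\{0\}$, and for $k\ge1$ let $W_k$ be a smallest $2^{-k}\sqrt r$-cover of $V|_I$. Link each point of $W_k$ to a nearest point of $W_{k-1}$. The difference vectors of these links have norm at most $3\cdot2^{-k}\sqrt r$. Let $k_0\ge0$ be largest with $A4^{dk_0}\le r/64$, so that $2^{-k_0}=O(r^{-1/(2d)})$.

Give $\lambda=0$ to the links of levels $k\le k_0$, of which there are at most $r/32$. Give $\lambda=4\sqrt{i\ln(2\cdot4^d)}$ to the links of level $k_0+i$, of which there are at most $4^{di}r/64$. Then $\sum e^{-\lambda^2/16}\le r/32+r/64\le r/16$. A partial coloring step therefore fixes half of $I$, and changes each $\ip vy$ by
\[
O\Big(\sum_{i\ge1}\sqrt i\,2^{-k_0-i}\sqrt r\Big)=O(r^{1/2-1/(2d)}).
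\]
The exponent is positive, so the costs of successive steps form a geometric series.
\end{proof}

\begin{lemma}\label{lem:edges}
Given $m$ edges $e=(p_e,q_e)$ of length at most $\ell$, there are signs with
\[
\sup_x\Big|\sum_e\chi_e\big(K(x,p_e)-K(x,q_e)\big)\Big|=O(\ell\,m^{1/2-1/(2d)}).
\]
\end{lemma}

\begin{proof}
Both kernels are $2$-Lipschitz, so $v_x(e)=(K(x,p_e)-K(x,q_e))/(2\ell)$ lies in $[-1,1]$. We check the hypothesis of Lemma~\ref{lem:entropy} for $V=\{v_x:x\in\R^d\}$. Define
\[
\Gamma_x=\{(z,\omega,t)\in\R^d\times S^{d-1}\times[0,1]:\ \|x-z\|<1,\ \ip\omega{x-z}>t\}.
\]
The trace of $\Gamma_x$ on $r$ fixed triples is determined by the signs of $2r$ polynomials in $x$ of degree at most $2$. By the standard bound on sign patterns, there are $O(r^d)$ traces.

Let $\omega$ be uniform on the sphere. Take $t=0$ for $\mathcal T$, and take $t$ uniform on $[0,1]$ for $\mathcal E$. For $0<\|x-z\|<1$, the gradient $\nabla_zK(x,z)$ equals $(x-z)/\|x-z\|$ for $\mathcal T$ and $2(x-z)$ for $\mathcal E$. By rotational symmetry, for $\|x-z\|\notin\{0,1\}$,
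\[
\nabla_zK(x,z)=b\,\E_{\omega,t}\big[\omega\,\mathbf 1_{\Gamma_x}(z,\omega,t)\big],
\]
where $b$ depends only on $d$ and the kernel.

Let $\mu_e$ be the law of $(z,\omega,t)$ when $z$ is uniform on the edge $e$. Integrating the gradient along $e$ gives $|v_x(e)-v_{x'}(e)|\le\frac b2\mu_e(\Gamma_x\triangle\Gamma_{x'})$. The left side is also at most $2$. So, with $\mu$ the average of $\mu_e$ over $e\in I$,
\[
\frac1{|I|}\sum_{e\in I}|v_x(e)-v_{x'}(e)|^2\le b\,\mu(\Gamma_x\triangle\Gamma_{x'}).
\]
By the packing lemma, a $\delta\sqrt{|I|}$-separated subset of $V|_I$ has size $O(\delta^{-2d})$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:T}]
Tile space by unit cubes. The support of $K(x,\cdot)$ meets at most $3^d$ of them, so we may treat each cube separately.

In one cube, match all but at most one of the points so that the edge lengths $\ell_1\ge\ell_2\ge\cdots$ satisfy $\sum_i\ell_i^d=O(1)$. To do so, pair consecutive points along the Hilbert curve $\gamma$, which satisfies $\|\gamma(s)-\gamma(t)\|^d=O(|s-t|)$. The two ends of each edge will get opposite colors. The unmatched points of the various cubes get alternating colors, so the coloring is balanced. They add $O(1)$ to the discrepancy.

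Apply Lemma~\ref{lem:edges} to each group of edges with $2^j\le i<2^{j+1}$. The total error in the cube is
\[
O\Big(\sum_{0\le j\le\log_2n}\ell_{2^j}\,2^{j(1/2-1/(2d))}\Big).
\]
Since $\ell_i=O(i^{-1/d})$, the $j$th term is $O(2^{j(1/2-3/(2d))})$. This settles $d=2$ and $d\ge4$. For $d=3$, monotonicity gives $\sum_j2^j\ell_{2^j}^3=O(\sum_i\ell_i^3)=O(1)$. H\"older's inequality then gives $\sum_j\ell_{2^j}2^{j/3}=O(\log^{2/3}n)$.
\end{proof}

\subsection{From Colorings to $\eps$-Samples}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:samples}]
This is the usual halving argument~\cite{Mat99,Phi13}. Let $D(n)\ge1$ be the relevant discrepancy bound; for $\mathcal L$, use $O(\sqrt{d\log2d})$. In every case $D(n)=O(D(m)\sqrt{n/m})$ for $n\ge m\ge2$.

While the current set has $n_i>m$ points, take a balanced coloring and keep a class of size $\lceil n_i/2\rceil$. This changes the density estimate by at most $(D(n_i)+1)/n_i$. The sizes decrease geometrically, so the total error is
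\[
O\Big(D(m)\,m^{-1/2}\sum_in_i^{-1/2}\Big)=O(D(m)/m).
\]
Each stated size $m$, with a large enough constant, makes this at most $\eps$. For $\mathcal G$, note that $\ln m=\ln(1/\eps)+O(\ln2d)$.
\end{proof}

\section{Extensions}

\paragraph{Bandwidth and algorithms.}
By scaling, all bounds hold for any one bandwidth, with the same constants. When $\ln n\le\sqrt d$, the proof of Theorem~\ref{thm:G} bounds $|A_k|$ itself. In that range Lemma~\ref{lem:local} can be replaced by a union bound for any $O(1)$-subgaussian signing of the pairs. The Gram--Schmidt walk~\cite{BDGL19} samples such a signing in polynomial time, so the optimal $O(\sqrt d)$ coloring for $n\le d^{O(1)}$ is constructive. For the other bounds we claim only existence.

\subsection{Future Directions}

Two gaps remain. The main one is whether $\mathcal G$ has discrepancy $O(\sqrt d)$ when $n$ is superpolynomial in $d$. The lower bound in Theorem~\ref{thm:reg} shows that no such bound holds uniformly over all regular kernels. The second gap is the order of the discrepancy of $\mathcal T$ and $\mathcal E$ in $\R^3$, which lies between $\Omega(1)$ and $O(\log^{2/3}n)$.

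\begin{thebibliography}{99}\small
\bibitem{Ban98} W. Banaszczyk. Balancing vectors and Gaussian measures of $n$-dimensional convex bodies. \emph{Random Structures \& Algorithms}, 12:351--360, 1998.
\bibitem{BDGL19} N. Bansal, D. Dadush, S. Garg, and S. Lovett. The Gram--Schmidt walk: a cure for the Banaszczyk blues. \emph{Theory of Computing}, 15, 2019.
\bibitem{BR23} R. Bozzai and T. Rothvoss. Stronger coreset bounds for kernel density estimators via chaining. arXiv:2310.08548, 2023.
\bibitem{Coh26} O. I. Cohen. Query-oblivious coresets for softmax attention: improved bounds and efficient constructions. arXiv:2609.06327, 2026.
\bibitem{GFL26} S. Guo, E. X. Fang, and J. Lu. Vector balancing via directional total variation. arXiv:2609.11189, 2026.
\bibitem{Hau95} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A}, 69:217--232, 1995.
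\bibitem{KL26} S. R. Karingula and S. Lovett. An elementary proof of the Koml\'os conjecture. arXiv:2609.20979, 2026.
\bibitem{KL19} Z. Karnin and E. Liberty. Discrepancy, coresets, and sketches in machine learning. \emph{COLT}, 2019.
\bibitem{LM15} S. Lovett and R. Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 44:1573--1582, 2015.
\bibitem{Mat95} J. Matou\v sek. Tight upper bounds for the discrepancy of half-spaces. \emph{Discrete Comput. Geom.}, 13:593--601, 1995.
\bibitem{Mat96} J. Matou\v sek. Improved upper bounds for approximation by zonotopes. \emph{Acta Math.}, 177:55--73, 1996.
\bibitem{Mat99} J. Matou\v sek. \emph{Geometric Discrepancy}. Springer, 1999.
\bibitem{Phi13} J. M. Phillips. $\eps$-Samples for kernels. \emph{SODA}, 2013. arXiv:1112.4105.
\bibitem{PT20} J. M. Phillips and W. M. Tai. Near-optimal coresets of kernel density estimates. \emph{Discrete Comput. Geom.}, 63:867--887, 2020.
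\bibitem{Sie23} J. W. Siegel. Optimal approximation of zonoids and uniform approximation by shallow neural networks. arXiv:2307.15285, 2023.
\bibitem{Tai22} W. M. Tai. Optimal coreset for Gaussian kernel density estimation. \emph{SoCG}, 2022. arXiv:2007.08031.
\end{thebibliography}

\appendix
\section{Lower Bounds}\label{sec:lb}

A discrepancy lower bound extends to larger $n$ by adding distant points. Mutually distant points also give the bounds $\Omega(1)$ for discrepancy and $\Omega(1/\eps)$ for $\eps$-samples~\cite{Phi13}. These settle $d=2$ in Theorems~\ref{thm:T} and~\ref{thm:samples}.

\paragraph{Gaussian kernels.}
This is a discrepancy version of the lower bound in~\cite{PT20}. Take $P=\{e_1,\dots,e_d\}$. Given a coloring $\chi$, put $x=\chi/\sqrt d$. Then
\[
\sum_i\chi_i\big(K(x,e_i)-K(-x,e_i)\big)=2e^{-2}d\sinh(2/\sqrt d)\ge4e^{-2}\sqrt d.
\]
So one of the queries $\pm x$ has error $\Omega(\sqrt d)$.

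\paragraph{Regular kernels.}
Let $R\ge160$ and $n=\lfloor\frac d2\log_2(R/40)\rfloor=\Omega(d\log R)$. A ball of radius $R/4$ contains a $10$-separated set of at least $(R/40)^d\ge2^n+n$ points. Choose among them $p_1,\dots,p_n$ and one point $x_\sigma$ for each $\sigma\in\{\pm1\}^n$. Attach the unit vector $w_z=e_j\in\R^n$ to $z=p_j$, and $w_z=\sigma/\sqrt n$ to $z=x_\sigma$. Put
\[
\phi(x)=\sum_zw_z\,(1-\|x-z\|/5)_+.
\]
This map has norm at most $1$, is $\frac15$-Lipschitz, and is supported on a set of diameter at most $R$. So its kernel is $R$-regular. Every coloring $\chi$ of $\{p_1,\dots,p_n\}$ has error $\sqrt n$ at $x_\chi$.

\paragraph{Triangle and Epanechnikov kernels.}
Fix $d\ge4$ and write $K(x,p)=k(x-p)$. For a large integer $M$, let $P=h\{0,\dots,M-1\}^d$ with $h=1/(100M)$, so that $n=M^d$.

\begin{lemma}\label{lem:lb}
For all real weights $w_p$, the function $F=\sum_{p\in P}w_pk(\cdot-p)$ satisfies $\|F\|_\infty=\Omega(M^{-3/2}\|w\|_2)$.
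\end{lemma}

\begin{proof}
Put $\beta=d/2$ and $\lambda=\|\xi\|$, and let $J_\beta$ be the Bessel function. The indicator $\mathbf 1_t$ of the ball of radius $t$ has Fourier transform $(2\pi t/\lambda)^\beta J_\beta(\lambda t)$. We have $k=\int_0^12t\,\mathbf 1_t\,dt$ for $\mathcal E$, and $k=\int_0^1\mathbf 1_t\,dt$ for $\mathcal T$.

Recall that $(t^{\beta+1}J_{\beta+1}(\lambda t))'=\lambda t^{\beta+1}J_\beta(\lambda t)$. For $\mathcal E$ this gives $\hat k=2(2\pi)^\beta\lambda^{-\beta-1}J_{\beta+1}(\lambda)$. For $\mathcal T$, two integrations by parts give
\[
\int_0^1t^\beta J_\beta(\lambda t)\,dt=\frac{J_{\beta+1}(\lambda)}\lambda+\frac{J_{\beta+2}(\lambda)}{\lambda^2}+\frac3{\lambda^2}\int_0^1t^{\beta-2}J_{\beta+2}(\lambda t)\,dt.
\]
The last two terms are $O(\lambda^{-5/2})$, because $J_{\beta+2}(u)=O(u^{-1/2})$ and $\beta\ge2$. By the standard asymptotics of $J_{\beta+1}$, in both cases there are constants $c>0$ and $\varphi$ with
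\begin{equation}\label{eq:ft}
\hat k(\xi)=c\,\lambda^{-(d+3)/2}\big(\cos(\lambda-\varphi)+O(1/\lambda)\big).
\end{equation}

Now $\hat F=\hat k\,f$, where $f(\xi)=\sum_pw_pe^{-i\ip\xi p}$. We show that $f$ cannot concentrate near the zeros of the cosine. Let $\Lambda=2\pi/h=200\pi M$. The box $B=[d\Lambda,(d+1)\Lambda]\times[0,\Lambda]^{d-1}$ is a period of $f$, so Parseval's identity gives
\[
\int_B|f|^2=\Lambda^d\|w\|_2^2,\qquad\int_B|\partial_1f|^2\le10^{-4}\Lambda^d\|w\|_2^2.
\]
On $B$ we have $\lambda=\Theta(\Lambda)$ and $1/2\le\partial_1\lambda\le1$. Let $G\subset B$ be the set where $|\cos(\lambda-\varphi)|\ge1/2$.

Cut each segment of $B$ parallel to the first axis into intervals $I$ of length $4\pi$. Along $I$, $\lambda$ increases by at least $2\pi$ at speed at most $1$, so $|I\cap G|\ge4\pi/3$. For $\xi\in I$ and $\xi'\in I\cap G$,
\[
|f(\xi)|^2\le2|f(\xi')|^2+2|I|\int_I|\partial_1f|^2.
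\]
Average over $\xi'$, integrate over $\xi$, and sum over all the intervals. This yields
\[
\int_B|f|^2\le6\int_G|f|^2+32\pi^2\int_B|\partial_1f|^2,
\]
and hence $\int_G|f|^2\ge\Lambda^d\|w\|_2^2/12$. By \eqref{eq:ft} and Plancherel's theorem, $\|F\|_2^2=\Omega(\Lambda^{-3}\|w\|_2^2)$ for large $M$. The support of $F$ has volume $O(1)$, so the lemma follows.
\end{proof}

A coloring has $\|w\|_2=\sqrt n$, so its discrepancy is $\Omega(n^{1/2-3/(2d)})$. This completes Theorem~\ref{thm:T}.

Next let $S\subset P$ have at most $n/2$ points. In $\kde_P-\kde_S$, at least $n/2$ of the weights equal $1/n$, so $\|w\|_2\ge(2n)^{-1/2}$. The error is therefore $\Omega(n^{-(d+3)/(2d)})$, even if the points of $S$ are reweighted. Taking $n$ to be a small constant multiple of $(1/\eps)^{2d/(d+3)}$ makes this error exceed $\eps$. This completes Theorem~\ref{thm:samples}.

\end{document}
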